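\documentclass[12pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{enumerate,a4,mathtools,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Sper}{Sper}
\DeclareMathOperator{\spec}{sp}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\sT}{\mathbf{T}}
\newcommand{\fT}{\mathbb{T}}
\newcommand{\hT}{\widehat{\mathbb{T}}}
\newcommand{\hS}{\widehat{S}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introcor}{Corollary \ref{c:artin}}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

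\title[Positive trace polynomials in commuting variables]{Positive trace polynomials in commuting variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A commutative trace polynomial is a polynomial in commuting variables and the normalized traces of their monomials. We give an exact Krivine--Stengle certificate for the positivity of such a polynomial on commuting operators, subject to an arbitrary finite set of tracial constraints. For regular or strict constraints this also characterizes positivity on matrices of all sizes. The Positivstellensatz of Klep, Pascoe and Vol\v{c}i\v{c} covers one variable and pure regular constraints, and its verbatim extensions are false. The remedy is to admit under the trace finitely many resolvents, which depend only on the constraints and the degree. In particular, with a single resolvent, Hilbert's 17th problem for moment polynomials has a positive solution. Resolvents are shown to be unavoidable already in one variable.
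\end{abstract}

\maketitle

\section{Introduction}

Commutative trace polynomials are real polynomials in commuting variables $x=(x_1,\dots,x_n)$ and symbols $\Tr(x^\alpha)$. They are evaluated at commuting symmetric matrices of any size, with $\Tr$ read as the normalized trace, and more generally at commuting self-adjoint operators with a tracial state. When $\Tr$ is read as an expectation they are called moment polynomials. The aim of this paper is to certify every implication between inequalities in such polynomials by an identity involving squares and their traces.

For $n=1$, Klep, Pascoe and Vol\v{c}i\v{c} \cite[Theorem 3.2]{KPV} found such certificates under two hypotheses. The constraints must be pure, meaning that $x$ occurs only under the trace, and an associated semialgebraic set must be the closure of its interior. Their certificate fails for the impure constraint $x^3\succeq0$ \cite[Example 3.10]{KPV}. For $n\ge2$ it fails even without constraints. Indeed, let
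$$A=\Tr(x_1^4x_2^2),\qquad B=\Tr(x_1^2x_2^4),\qquad C=\Tr(x_1^2x_2^2).$$
Then $f=AB-C^3$ is nonnegative by H\"older's inequality, but it is not a quotient of sums of products of squares and traces of squares of trace polynomials \cite[Section 3]{KMV}; see also \cite{BRSVY}.

The obstruction disappears if one denominator is allowed \emph{under} the trace. Put $z_1=BCx_1^2$, $z_2=ACx_2^2$, $z_3=AB$ and $h=(2z_3)^2+(z_1+z_3)^2$. The Motzkin expression $M=z_1^2z_2+z_1z_2^2+z_3^3-3z_1z_2z_3$ satisfies $\Tr(M)=z_3^2f$, and
\begin{align*}
h^2M={}&z_1z_2(z_1+z_3)(z_1-z_3)^2h+z_1(z_2h-8z_3^3)^2\\
&+z_3^3(z_1-z_3)^2\big((z_1+3z_3)^2+16z_3^2\big).
\end{align*}
Dividing by $h^2$ and taking the trace exhibits $z_3^2f$ as a sum of products of traces of squares. We show that a denominator of this shape always exists, and that one choice serves all inequalities of a given degree.

\begin{introcor}
For all $n,d\in\N$ there are a pure trace polynomial $a\ne0$ and a trace polynomial $g$ with the following property. A trace polynomial $f$ involving only $\Tr(x^\alpha)$ with $|\alpha|\le d$ is positive semidefinite on all tuples of commuting symmetric matrices if and only if it is a quotient of sums of products of squares and traces of squares of trace polynomials in $x$ and $(a^2+g^2)^{-1}$.
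\end{introcor}

The main result, Theorem \ref{t:main}, is a Krivine--Stengle Positivstellensatz for commuting operators. It allows any number of variables and any finite set of constraints, pure or not, with no regularity or boundedness assumption. It uses at most $\binom{n+d+2}{n}$ resolvents $a^2(a^2+g^2)^{-1}$, and none for pure constraints in one variable. Theorem \ref{t:mat} is its version for matrices, and contains the trace-of-squares certificate of \cite[Theorem 3.2]{KPV}. Resolvents cannot be replaced by any iteration of polynomial certificates, even for $n=1$ (Proposition \ref{p:nogo}).

The proof has two parts. A spurious moment sequence is separated from the true ones by a positive polynomial, whose coefficients are algebraic, but in general not rational, in the moments. Lemma \ref{l:descent} shows that this polynomial nevertheless has a multiplier $1+v^2$ with $v$ rational in the moments. Proposition \ref{p:uniform} then shows that finitely many multipliers handle all spurious sequences. This step uses compactness, and we obtain no degree bounds.

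The closest earlier work in several variables is that of Klep, Magron and Vol\v{c}i\v{c} \cite{KMV}, where each constraint is either pure or free of traces. They certify $f+\ve$ under an archimedean hypothesis, and certify small high-degree perturbations of $f$ in general \cite[Theorems A and D]{KMV}. Their exact certificate \cite[Theorem C]{KMV} characterizes nonnegativity on pseudo-moments, which is strictly stronger than nonnegativity on measures. Another route to univariate certificates is given in \cite{DS1}, and the failure of the Krivine--Stengle theorem for state polynomials is shown in \cite{KMVW}. The idea of adjoining inverses to solve a moment problem comes from Putinar and Vasilescu \cite{PV}. Klep, Scheiderer and Vol\v{c}i\v{c} \cite{KSV} use the inverses $(1+x_j^2)^{-1}$ to describe trace-positive noncommutative polynomials up to a closure. Our certificates need neither a perturbation nor a closure because the inverses depend on the traces (cf.\ Example \ref{ex:scale}). No analogous exact theorem exists for noncommuting variables, where trace positivity is coRE-hard \cite{MSZ}.

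\section{Commutative trace polynomials}

This section sets up evaluations, resolvent extensions and the relevant preorderings. Lemmas \ref{l:psd} and \ref{l:CF} connect them with the truncated moment problem over real closed fields.

Let $\sT=\R[\Tr(x^\alpha)\colon \alpha\in\N_0^n\setminus\{0\}]$ be the ring of {\bf pure trace polynomials}, and $\fT=\sT[x]$ the ring of {\bf trace polynomials}. The map $\Tr\colon\fT\to\sT$ is $\sT$-linear with $\Tr(1)=1$. For $d\in\N$ put
$$\sT_d=\R[\Tr(x^\alpha)\colon 0<|\alpha|\le d],\qquad \fT_d=\sT_d[x].$$

An {\bf operator tuple} is an $n$-tuple $X$ of commuting self-adjoint elements of a unital $C^*$-algebra with a tracial state $\tau$. We do not require $\tau$ to be faithful; see Remark \ref{r:faithful}. The value $f(X)$ of $f\in\fT$ is obtained by substituting $X$ for $x$ and $\tau(X^\alpha)$ for $\Tr(x^\alpha)$. A {\bf matrix tuple} consists of commuting real symmetric matrices, with the normalized trace. Given $S\subset\fT$, let $\cK_S^\op$ be the class of operator tuples with $s(X)\succeq0$ for all $s\in S$, and let $\cK_S$ be the set of matrix tuples among them. We call $X$ \emph{strictly feasible} if $s(X)\succ0$ for all $s\in S$.

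\subsection{Preorderings and resolvents}

A \emph{preordering} of a commutative ring is a subset that contains the squares and is closed under sums and products. For $S\subset\fT$ let $Q(S)$ be the preordering of $\fT$ generated by
$$S\cup\{\Tr(tg^2)\colon g\in\fT,\ t \text{ a possibly empty product of elements of } S\}.$$
This is the smallest preordering that contains $S$ and is stable under $\Tr$. Its elements are positive semidefinite on $\cK_S^\op$.

Given pairs $(a_1,g_1),\dots,(a_r,g_r)\in\sT\times\fT$, let $\hT\supseteq\fT$ be the ring of trace polynomials in $n+r$ commuting variables $x,u_1,\dots,u_r$. We call
$$\hS=S\cup\big\{\pm\big((a_j^2+g_j^2)u_j-a_j^2\big)\colon j=1,\dots,r\big\}\subset\hT$$
a {\bf resolvent extension} of $S$, and form $Q(\hS)$ in $\hT$. The new constraints do not restrict $X$. Indeed, put $\widehat X=(X,U_1,\dots,U_r)$, where
$$U_j=a_j(X)^2\big(a_j(X)^2+g_j(X)^2\big)^{-1}$$
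if the scalar $a_j(X)$ is nonzero, and $U_j=0$ otherwise. Then $X\in\cK_S^\op$ implies $\widehat X\in\cK_{\hS}^\op$.

Below, $R$ always denotes a real closed field. Besides the Tarski--Seidenberg principle, we use three standard facts.
\begin{enumerate}[(F1)]
\item Let $P$ be a preordering of a commutative ring $A$, and $f\in A$. If $\vp(f)\ge0$ for all $R$ and all homomorphisms $\vp\colon A\to R$ that are nonnegative on $P$, then $p_1f=f^{2k}+p_2$ for some $p_1,p_2\in P$ and $k\in\N$ \cite[Proposition 4.4.1]{BCR}.
\item Let $T$ be the preordering of $R[x]$ generated by $s_1,\dots,s_l$. If $p>0$ on $\{s_1\ge0,\dots,s_l\ge0\}\subseteq R^n$, then $tp\in1+T$ for some $t\in T$ \cite[Corollary 4.4.3]{BCR}.
\item The real spectrum $\Sper A$ consists of the homomorphisms $\vp\colon A\to R$, two of them being identified if they give every element the same sign. It is compact in the constructible topology, in which a first-order condition on finitely many values $\vp(a)$ defines a clopen set \cite[Section 7.1]{BCR}. We use only this topology.
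\end{enumerate}

Let $\vp$ be a homomorphism to $R$ whose domain contains $\sT$. For $g\in\fT$ let $g^\vp\in R[x]$ be obtained by applying $\vp$ to the coefficients of $g\in\sT[x]$. For finite $S\subset\fT$ let $T_\vp$ be the preordering of $R[x]$ generated by the $s^\vp$ with $s\in S$, and put
$$Z_\vp=\{\xi\in R^n\colon s^\vp(\xi)\ge0\text{ for all }s\in S\}.$$
Let $L_\vp\colon R[x]\to R$ be the $R$-linear functional with $L_\vp(x^\alpha)=\vp(\Tr(x^\alpha))$, so that $L_\vp(g^\vp)=\vp(\Tr(g))$. If $S\subset\fT_e$, the same notation applies to $\vp\colon\sT_e\to R$, with $L_\vp$ defined on the space $R[x]_{\le e}$ of polynomials of degree at most $e$.

\begin{lem}\label{l:psd}
If $\vp\colon\fT\to R$ is nonnegative on $Q(S)$, then $L_\vp$ is nonnegative on $T_\vp$.
\end{lem}

\begin{proof}
Let $F\subseteq R$ be the field of fractions of $\vp(\sT)$, let $t$ be a product of elements of $S$, and let $k\in\N$. The quadratic form $p\mapsto L_\vp(t^\vp p^2)$ on $R[x]_{\le k}$ is defined over $F$. If $p\in F[x]$, then $\vp(c)p=g^\vp$ for some $g\in\fT$ and $c\in\sT$ with $\vp(c)\neq0$, so
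$$\vp(c)^2L_\vp(t^\vp p^2)=\vp(\Tr(tg^2))\ge0.$$
Hence a diagonalization of the form over $F$ has nonnegative entries, and the form is positive semidefinite over $R$.
\end{proof}

\subsection{Trace polynomials as polynomials in points and moments}

Fix $d\in\N$ and a finite set $S\subset\fT_d$. We write $f[\xi,y]$ for the value of $f\in\fT_d$ at $x=\xi$ and $\Tr(x^\alpha)=y_\alpha$. Put $m(\xi)=(\xi^\alpha)_{0<|\alpha|\le d}$ and
\begin{align*}
Z_y&=\{\xi\in\R^n\colon s[\xi,y]\ge0\text{ for all }s\in S\},\\
W_S&=\{(\xi,y)\colon \xi\in Z_y,\ y\in\conv m(Z_y)\}.
\end{align*}
Define $W_S^\circ\subseteq W_S$ in the same way, using the strict inequalities $s[\xi,y]>0$. By Carath\'eodory's theorem, $W_S$ is defined by a first-order formula. The same formula defines a set $W_S(R)$ over every $R\supseteq\R$.

For an operator tuple $X$ let $\spec X\subset\R^n$ be its joint spectrum, and put $y(X)=(\tau(X^\alpha))_{0<|\alpha|\le d}$. The spectrum of $f(X)$ is $\{f[\xi,y(X)]\colon\xi\in\spec X\}$. Part (b) of the next lemma is the approximation argument of \cite[Proposition 3.1]{KPV}.

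\begin{lem}\label{l:W}
\leavevmode
\begin{enumerate}[(a)]
\item $W_S=\{(\xi,y(X))\colon X\in\cK_S^\op,\ \xi\in\spec X\}$.
\item Every point of $W_S^\circ$ is a limit of points $(\xi,y(X))$, where $X$ is a strictly feasible tuple of diagonal matrices and $\xi\in\spec X$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) If $X\in\cK_S^\op$, then $\spec X\subseteq Z_{y(X)}$. The state $\tau$ is given by a probability measure on the compact set $\spec X$, so $y(X)\in\conv m(\spec X)$. Conversely, let $(\xi_0,y)\in W_S$. Write $y=\sum_{i=0}^lw_im(\xi_i)$ as a convex combination with $\xi_i\in Z_y$ and $w_0=0$. The coordinate functions on the index set $\{0,\dots,l\}$, given by $i\mapsto\xi_i$ and equipped with the weights $w_i$, form the required tuple.

(b) Now the $\xi_i$ can be chosen with $s[\xi_i,y]>0$ for all $i$ and $s$. These finitely many inequalities persist when the $w_i$ are replaced by nearby positive rationals $k_i/k$ with sum $1$, and $y$ is changed accordingly. Take the diagonal tuple in which $\xi_i$ is repeated $k_i$ times.
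\end{proof}

If a probability measure on $Z_y$ has the moment vector $y$, then $y\in\conv m(Z_y)$ even when its support is unbounded \cite{BT}. So nonnegativity on $W_S$ is also the notion of positivity studied in \cite{KMV}.

Over $\R$, the following is a form of the truncated Riesz--Haviland theorem of Curto and Fialkow \cite{CF}.

\begin{lem}\label{l:CF}
Let $e>d$ be even, and let $Z\subseteq R^n$ be defined by finitely many non-strict polynomial inequalities. Let $L\colon R[x]_{\le e}\to R$ be linear, with $L(1)=1$ and $L(p)\ge0$ whenever $p>0$ on $Z$. Then $(L(x^\alpha))_{0<|\alpha|\le d}\in\conv m(Z)$.
\end{lem}

\begin{proof}
Once the number and the degrees of the inequalities are fixed, the assertion is a first-order sentence. So we may assume $R=\R$. Since $L(-1)<0$, the set $Z$ is nonempty. By strict separation, $L$ lies in the closed convex hull of the evaluations at points of $Z$. By Carath\'eodory's theorem there are $N\in\N$ and convex combinations with
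$$L(p)=\lim_{k\to\infty}\sum_{i=1}^Nw_{ik}\,p(\xi_{ik}),\qquad \xi_{ik}\in Z,$$
for all $p\in\R[x]_{\le e}$. After passing to a subsequence, for each $i$ we have $w_{ik}\to w_i$, and either $\xi_{ik}\to\xi_i\in Z$ or $\|\xi_{ik}\|\to\infty$. The choice $p=\|x\|^e$ shows that $w_{ik}\|\xi_{ik}\|^e$ is bounded. So in the second case $w_{ik}p(\xi_{ik})\to0$ whenever $\deg p<e$. Thus $L(p)=\sum w_ip(\xi_i)$ for $\deg p\le d$, where the sum runs over the indices of the first kind. Taking $p=1$ shows that this is a convex combination.
\end{proof}

\section{Positivstellensatz for commutative trace polynomials}

We first prove the Positivstellensatz for operators (Theorem \ref{t:main}). We then pass to matrices (Theorem \ref{t:mat} and Corollary \ref{c:artin}), and finally show that the resolvents cannot be removed.

\subsection{Main result}

An ordered field need not be dense in its real closure, so a multiplier cannot be moved to the smaller field by approximation. The next lemma moves it by taking norms. It was suggested by the fact that, in a semilocal ring, an element that is strictly positive on the set defined by a preordering belongs to that preordering; see \cite{Sch1}. We write $\Sigma K[x]^2$ for the sums of squares in $K[x]$.

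\begin{lem}\label{l:descent}
Let $K$ be an ordered field with real closure $R$. Let $T$ be the preordering of $R[x]$ generated by $s_1,\dots,s_l$, and let $p\in R[x]$ and $b=\frac12(p-1)$.
\begin{enumerate}[(a)]
\item If $vp\in b^2+T$, then $(1+wv)p\in T$ for all $w\in1+T$.
\item If $p>0$ on $\{s_1\ge0,\dots,s_l\ge0\}\subseteq R^n$, then $vp\in b^2+T$ for some $v\in1+\Sigma K[x]^2$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have $(1+wv)p\in p+b^2+T$, and $p+b^2=\frac14(p+1)^2$.

(b) By (F2) there is $t\in T$ with $tp\in1+T$. For $c\in\N_0$ put
$$w_c=1+t(b^2+c)\in T.$$
Then $w_cp=p+(b^2+c)tp\in p+b^2+T\subseteq T$. Hence $w_c^2p\in T$, and so
\begin{equation}\label{e:mult}
q^2p\in T\qquad\text{for all }q\in w_cR[x].
\end{equation}
Let $K'\subseteq R$ be a finite extension of $K$ containing the coefficients of $t$ and $p$. Let $\iota_1,\dots,\iota_k$ be its $K$-embeddings into the algebraic closure $\overline K=R(\sqrt{-1})$. The norm $N_c=\prod_i\iota_i(w_c)$ lies in $K[x]$, and is a multiple of $w_c$ in $K'[x]$.

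Fix $z\in\overline K^n$. Each $\iota_i(w_c)(z)$ is an affine function of $c$ with slope $\iota_i(t)(z)$, and it equals $1$ if this slope is zero. So it vanishes for at most one $c$. Therefore $N_0,\dots,N_k$ have no common zero in $\overline K^n$. By Hilbert's Nullstellensatz there are $q_c\in N_cK[x]$ with $q_0+\dots+q_k=1$. Put
$$h=(k+1)\sum_cq_c^2=1+\sum_{c<c'}(q_c-q_{c'})^2\in1+\Sigma K[x]^2.$$
By \eqref{e:mult} we have $hp\in T$.

Write $tb^2=\sum_{\alpha\in E}\gamma_\alpha x^\alpha$ with $E$ finite. Since $R$ is algebraic over $K$, there is $\kappa\in K$ with $\kappa\ge|\gamma_\alpha|$ for all $\alpha$. Then $h'=1+\sum_{\alpha\in E}(\kappa^2+x^{2\alpha})$ lies in $1+\Sigma K[x]^2$, and
$$h'-tb^2=1+\sum_{\alpha\in E}\Big(\big(x^\alpha-\tfrac12\gamma_\alpha\big)^2+\kappa^2-\tfrac14\gamma_\alpha^2\Big)\in T.$$
So $v=hh'\in1+\Sigma K[x]^2$ satisfies
$$vp=(h'-tb^2)\,hp+b^2\,h\,(tp)\in T+b^2(1+T)\subseteq b^2+T.\qedhere$$
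\end{proof}

From now on $S\subset\fT_d$ is finite, and $e$ is the even number in $\{d+1,d+2\}$. We call $\vp\colon\sT_e\to R$ {\bf spurious} if there is $p\in R[x]_{\le e}$ with $p>0$ on $Z_\vp$ and $L_\vp(p)<0$. We say that a pair $(a,g)\in\sT_e\times\fT_e$ {\bf detects} $\vp$ if $\vp(a)\ne0$ and there is $p\in R[x]_{\le e}$ with
\begin{equation}\label{e:detect}
(a^2+g^2)^\vp\,p\in T_\vp\qquad\text{and}\qquad L_\vp(p)<0.
\end{equation}
Being spurious is a first-order condition, so it defines a clopen subset of $\Sper\sT_e$. Detection by a given pair becomes a first-order condition once the number and the degrees of the squares in \eqref{e:detect} are bounded. Hence it defines an open subset of $\Sper\sT_e$.

\begin{prop}\label{p:uniform}
There are $r\le\binom{n+e}{n}$ pairs $(a_j,g_j)\in\sT_e\times\fT_e$ such that
\begin{enumerate}[(i)]
\item $a_1\ne0$, and $a_1,\dots,a_r$ generate the unit ideal of $\sT_e$;
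\item every spurious $\vp$ is detected by the first pair with $\vp(a_j)\ne0$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Step 1.} Let $\mathfrak p\subset\sT_e$ be a prime ideal. We construct a pair $(a,g)$ with $a\notin\mathfrak p$ that detects every spurious $\vp$ with $\vp(\mathfrak p)=0$ and $\vp(a)\neq0$.

Let $K$ be the field of fractions of $\sT_e/\mathfrak p$. The points $\vp\in\Sper\sT_e$ with kernel $\mathfrak p$ are the points of $\Sper K$, and for them we take $R$ to be the corresponding real closure of $K$. For $v\in1+\Sigma K[x]^2$ let $O_v\subseteq\Sper K$ consist of those $\vp$ for which some $p\in R[x]_{\le e}$ satisfies
$$vp-\tfrac14(p-1)^2\in T_\vp\qquad\text{and}\qquad L_\vp(p)<0.$$
Each $O_v$ is open, for the same reason as above. By Lemma \ref{l:descent}(b), these sets cover the compact set of spurious points of $\Sper K$. Choose a finite subcover $O_{v_1},\dots,O_{v_l}$ and put $v=v_1\cdots v_l$, with $v=1$ if $l=0$. For each $i$, the polynomial $v^2$ is the product of $v_i$ and an element of $1+\Sigma K[x]^2$. So by Lemma \ref{l:descent}(a), for every spurious $\vp\in\Sper K$ there is $p\in R[x]_{\le e}$ with $(1+v^2)p\in T_\vp$ and $L_\vp(p)<0$. Choose $a'\in\sT_e\setminus\mathfrak p$ and $g'\in\fT_e$ with $v=g'/a'$ in $K[x]$. Then $(a',g')$ detects every spurious point with kernel $\mathfrak p$.

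Let $Y$ be the set of spurious $\vp\in\Sper\sT_e$ that vanish on $\mathfrak p$ and are not detected by $(a',g')$. It is closed, hence compact, and each of its points annihilates an element outside $\mathfrak p$. A product of finitely many such elements gives $c\notin\mathfrak p$ with $\vp(c)=0$ for all $\vp\in Y$. The pair $(a,g)=(ca',cg')$ is as required.

\emph{Step 2.} Suppose that $j\ge0$ pairs have been chosen, and that the ideal $I_j=(a_1,\dots,a_j)$ is proper; here $I_0=(0)$. Let $\mathfrak p_1,\dots,\mathfrak p_l$ be the minimal primes over $I_j$, and let $(a^{(i)},g^{(i)})$ be the pair given by Step 1 for $\mathfrak p_i$. Choose $c_i\in\bigcap_{k\ne i}\mathfrak p_k$ with $c_i\notin\mathfrak p_i$, and put
$$a_{j+1}=\sum_ic_ia^{(i)},\qquad g_{j+1}=\sum_ic_ig^{(i)}.$$
If $\vp$ vanishes on $I_j$, then it vanishes on some $\mathfrak p_i$, so $\vp(a_{j+1})=\vp(c_i)\vp(a^{(i)})$ and $g_{j+1}^\vp=\vp(c_i)(g^{(i)})^\vp$. Hence the new pair detects every spurious $\vp$ with $\vp(I_j)=0$ and $\vp(a_{j+1})\ne0$.

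The element $a_{j+1}$ lies in no $\mathfrak p_i$. In particular $a_1\neq0$, and the Krull dimension of $\sT_e/I_j$ drops at each step. Since $\dim\sT_e=\binom{n+e}{n}-1$, we reach the unit ideal after at most $\binom{n+e}{n}$ steps.
\end{proof}

\begin{thm}\label{t:main}
Let $S\subset\fT_d$ be any finite set. There are a resolvent extension $\hS$ by at most $\binom{n+d+2}{n}$ pairs, and a finitely generated preordering $P\subseteq Q(\hS)$ of $\hT$, such that the following are equivalent for every $f\in\fT_d$:
\begin{enumerate}[(i)]
\item $f(X)\succeq0$ for all $X\in\cK_S^\op$;
\item $f\ge0$ on $W_S$;
\item there are $p_1,p_2\in P$ and $k\in\N$ with
\begin{equation}\label{e:ks}
p_1f=f^{2k}+p_2;
\end{equation}
\item \eqref{e:ks} holds for some $p_1,p_2\in Q(\hS)$ and $k\in\N$.
\end{enumerate}
If $n=1$ and every $s\in S$ has degree at most $1$ as an element of $\sT[x]$, in particular if $S$ is pure, then one can take $\hS=S$.
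\end{thm}

\begin{proof}
Let $\hS$ be the extension by the pairs of Proposition \ref{p:uniform}. For $\vp\colon\hT\to R$ put $y_\vp=(\vp(\Tr(x^\alpha)))_{0<|\alpha|\le d}$. We claim that
\begin{equation}\label{e:claim}
\vp\ge0\text{ on }Q(\hS)\quad\Longrightarrow\quad(\vp(x),y_\vp)\in W_S(R).
\end{equation}
Let $\vp\ge0$ on $Q(\hS)$. By Lemma \ref{l:psd} in $n+r$ variables, $L_\vp$ is nonnegative on the preordering $\widehat T_\vp\supseteq T_\vp$ of $R[x,u]$ generated by the $s^\vp$ with $s\in\hS$. Suppose that $(a_j,g_j)$ detects $\vp|_{\sT_e}$, and take $p$ as in \eqref{e:detect}. Put $c=\vp(a_j)^2>0$ and $h=(a_j^2+g_j^2)^\vp$. Then
$$c^2p=u_j^2\,h\,(hp)-(hu_j-c)(hu_j+c)p.$$
The first term lies in $\widehat T_\vp$. So does the second, because $\widehat T_\vp\cap-\widehat T_\vp$ is an ideal containing $hu_j-c$. Thus $L_\vp(p)\ge0$, a contradiction. By Proposition \ref{p:uniform}, $\vp|_{\sT_e}$ is therefore not spurious, and Lemma \ref{l:CF} gives $y_\vp\in\conv m(Z_\vp)$. Also $\vp(x)\in Z_\vp$, since $s^\vp(\vp(x))=\vp(s)\ge0$ for $s\in S$. This proves \eqref{e:claim}.

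The points $\vp\in\Sper\hT$ with $(\vp(x),y_\vp)\notin W_S(R)$ form a compact set. By \eqref{e:claim}, it is covered by the open sets $\{\vp\colon\vp(q)<0\}$ with $q\in Q(\hS)$. Let $P$ be generated by the elements $q$ occurring in a finite subcover. Then \eqref{e:claim} holds with $P$ in place of $Q(\hS)$.

(i)$\Rightarrow$(ii) This is Lemma \ref{l:W}(a).

(ii)$\Rightarrow$(iii) By the Tarski--Seidenberg principle, $f\ge0$ on $W_S(R)$ for all $R\supseteq\R$. Hence $\vp(f)=f[\vp(x),y_\vp]\ge0$ whenever $\vp\ge0$ on $P$. Now apply (F1).

(iii)$\Rightarrow$(iv) This holds since $P\subseteq Q(\hS)$.

(iv)$\Rightarrow$(i) Let $X\in\cK_S^\op$ and evaluate \eqref{e:ks} at $\widehat X$. At every point of $\spec\widehat X$ the values of $p_1$ and $p_2$ are nonnegative, so the value of $f$ cannot be negative.

For the last assertion it suffices to prove \eqref{e:claim} with $\hS=S$. By Lemmas \ref{l:psd} and \ref{l:CF}, we only need that every $p\in R[x]$ with $p>0$ on $Z_\vp$ lies in $T_\vp$. If $Z_\vp=\emptyset$, then $-1\in T_\vp$ by Farkas' lemma, so $T_\vp=R[x]$. Otherwise $Z_\vp$ is an interval, so $p$ is a product of a sum of squares and of linear polynomials that are positive on $Z_\vp$. These lie in $T_\vp$, again by Farkas' lemma.
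\end{proof}

\begin{rem}\label{r:faithful}
For pure $f$, condition (i) is unchanged if only faithful traces are allowed, since zero weights can be discarded in the proof of Lemma \ref{l:W}(a). For general $f$, add a variable $x_{n+1}$ and the constraints $x_{n+1}$, $x_{n+1}+f$ and $-x_{n+1}(x_{n+1}+f)$. They force $X_{n+1}$ to be the negative part of $f(X)$. Positivity of $f$ for faithful traces is then equivalent to positivity of $-\Tr(x_{n+1})$, to which Theorem \ref{t:main} applies.
\end{rem}

\subsection{Regular tracial constraints}

We call $S$ {\bf regular} if $W_S^\circ$ is nonempty and dense in $W_S$. For such constraints, matrices suffice to test positivity and one resolvent suffices to certify it.

Let $\hS_1$ be the extension of $S$ by the single pair $(a,g)=(a_1,g_1)$ of Proposition \ref{p:uniform}. In the univariate case at the end of Theorem \ref{t:main}, one may instead take $\hS_1=S$ and $a=1$. A trace polynomial $q$ in $x,u_1$ is \emph{nontrivial} if $q(\widehat X)\ne0$ for some matrix tuple $X$ with $a(X)\ne0$.

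\begin{thm}\label{t:mat}
Let $S\subset\fT_d$ be finite and regular, and let $f\in\fT_d$. The conditions of Theorem \ref{t:main} are equivalent to each of the following:
\begin{enumerate}
\item[(v)] $f(X)\succeq0$ for all $X\in\cK_S$;
\item[(vi)] $qf\in Q(\hS_1)$ for some nontrivial $q\in Q(\hS_1)$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin with two observations. First, every nonzero $F\in\fT$ is nontrivial. Indeed, for every degree bound the set $W_\emptyset^\circ=\R^n\times\conv m(\R^n)$ has nonempty interior, because monomials are linearly independent. So $aF$ does not vanish on it, and Lemma \ref{l:W}(b) applies.

Second, let $q$ be nontrivial and let $X$ be a strictly feasible diagonal tuple of size $k$. Then some ampliation $I\otimes X$ is a limit of strictly feasible diagonal tuples $Y$ with $a(Y)\neq0$ and $q(\widehat Y)$ invertible. To see this, let $X'$ be a diagonal tuple of size $k'$ witnessing that $q$ is nontrivial. On the diagonal tuples $Y$ of size $kk'$ with $a(Y)\ne0$, the diagonal entries of $q(\widehat Y)$ are rational functions of $Y$. One of them is nonzero at $I_k\otimes X'$, so by permutation symmetry none of them vanishes identically. Hence $q(\widehat Y)$ is invertible for a dense set of $Y$, and all $Y$ near $I_{k'}\otimes X$ are strictly feasible.

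(i)$\Rightarrow$(v) is clear, and (v)$\Rightarrow$(ii) follows from Lemma \ref{l:W}(b) and regularity.

(ii)$\Rightarrow$(vi) We may assume $f\ne0$. Put $F=a^2f$, and let $\vp$ be nonnegative on $Q(\hS_1)$. If $\vp(a)\ne0$, then the proof of \eqref{e:claim} uses only the first pair, so $\vp(f)\ge0$. Thus $\vp(F)\ge0$ in all cases, and (F1) gives $p_1F=F^{2k}+p_2$ with $p_1,p_2\in Q(\hS_1)$. So $q=a^2p_1$ and $qf$ lie in $Q(\hS_1)$. By Lemma \ref{l:W}(b) and the two observations, $F(Y)$ is invertible for some $Y\in\cK_S$. Then $q(\widehat Y)f(Y)\succ0$, so $q$ is nontrivial.

(vi)$\Rightarrow$(ii) For $X$ and $Y$ as in the second observation we have $q(\widehat Y)\succ0$ and $q(\widehat Y)f(Y)\succeq0$. These matrices are diagonal, so $f(Y)\succeq0$, and in the limit $f(X)\succeq0$. Now use Lemma \ref{l:W}(b) and regularity.
\end{proof}

\begin{rem}
Let $n=1$, let $d$ be even, and let $S\subset\sT_d\setminus\{0\}$. Consider the set $L_S$ of those $y$ that satisfy the constraints and have a positive semidefinite Hankel matrix. The hypothesis of \cite[Theorem 3.2]{KPV} is that $L_S$ is the closure of its interior. If $L_S\ne\emptyset$, this implies that $S$ is regular. Indeed, $W_S\subseteq\R\times L_S$, and the points where the constraints are strict and the Hankel matrix is positive definite are dense in $L_S$. These points lie in $\conv m(\R)$ by the solution of the truncated Hamburger problem. So Theorem \ref{t:mat} with $\hS_1=S$ contains the equivalence (i)$\Leftrightarrow$(iv) of that theorem.
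\end{rem}

\begin{rem}
Strict constraints need no regularity assumption. By Lemma \ref{l:W}, $f$ is positive semidefinite on all strictly feasible matrix tuples if and only if $f\ge0$ on $W_S^\circ$. This set is the projection of $W_{S'}$, where $S'=S\cup\{\pm(x_{n+1}\prod_{s\in S}s-1)\}$. So Theorem \ref{t:main} for $S'$ gives an exact certificate.
\end{rem}

In the next statement, $f=q'/q$ means that $qf=q'$ holds on all matrix tuples with $a(X)\ne0$, and that $q$ does not vanish identically on them.

\begin{cor}\label{c:artin}
For all $n,d\in\N$ there are $a\in\sT\setminus\{0\}$ and $g\in\fT$ with the following property. An element $f\in\fT_d$ is positive semidefinite on all matrix tuples if and only if it is a quotient of sums of products of squares and traces of squares of trace polynomials in $x$ and $(a^2+g^2)^{-1}$.
\end{cor}

\begin{proof}
The set $S=\emptyset$ is regular. If $f$ is positive semidefinite, substitute $u_1=a^2(a^2+g^2)^{-1}$ in Theorem \ref{t:mat}(vi). All terms involving an element of $\hS_1$ vanish, and the required quotient remains. Conversely, multiplying the numerator and the denominator by an even power of $a$ turns them into elements of $Q(\hS_1)$. The proof of (vi)$\Rightarrow$(ii) then applies, since it uses only values at tuples with $a(Y)\neq0$.
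\end{proof}

Without regularity, positivity on matrices and on operators differ \cite[Remark 3.3]{KPV}. The next example shows that the difference is arithmetic. A similar encoding by eigenvalue multiplicities is used for the non-normalized trace in \cite{DS2}.

\begin{exa}
Let $n=1$ and $F\in\mathbb Z[t_1,\dots,t_k]$. Let $\pi=\prod_{i=1}^{2k}(x-i)$, and let $l_1,\dots,l_{2k}$ be the Lagrange polynomials for the nodes $1,\dots,2k$. Define the pure trace polynomials $\lambda=\Tr(x\pi^2)$, $\rho_i=\pi(\lambda)^2\Tr(l_i)-l_i(\lambda)$ and
$$s=-\big(\Tr(\pi^2)-1\big)^2-\Tr\big(\pi^2(x-\lambda)^2\big)-F(\rho_1-\rho_2,\dots,\rho_{2k-1}-\rho_{2k})^2.$$
The first two terms vanish at a matrix $X$ of size $N$ precisely when $X$ has exactly one eigenvalue $\lambda_0\notin\{1,\dots,2k\}$, and its multiplicity $\nu_0$ satisfies $\nu_0\pi(\lambda_0)^2=N$. In that case $\lambda(X)=\lambda_0$ and $\rho_i(X)=\nu_i/\nu_0$, where $\nu_i$ is the multiplicity of $i$. All multiplicities with $\nu_0\ge1$ occur, for a suitable real $\lambda_0>2k$. Hence $f=-1$ is positive semidefinite on $\cK_{\{s\}}$ if and only if $F$ has no rational zero.

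A negative solution of Hilbert's tenth problem over $\mathbb Q$ is announced in \cite{OAI}. Granting it, the valid matrix inequalities under arbitrary pure constraints are not recursively enumerable, so no algorithmically checkable certificate describes them. Nothing else in this paper depends on \cite{OAI}.
\end{exa}

\subsection{Necessity of resolvents}

The counterexample $S=\{x^3\}$ of \cite[Example 3.10]{KPV} can be repaired without resolvents, by first deducing $x\succeq0$ and then taking traces. One might hope that this always works. The next proposition shows that it does not, however often the two steps are alternated.

\begin{prop}\label{p:nogo}
Let $n=1$ and $s=x\big(4x^2-\Tr(x^2)\big)^2$. Then $\Tr(x^3)$ is nonnegative on $\cK_{\{s\}}^\op$. However, there is a preordering $P\subset\fT$ with $s\in P$ and $\Tr(x^3)\notin P$ such that
\begin{enumerate}[(i)]
\item $f\in P$ whenever $p_1f=f^{2k}+p_2$ for some $p_1,p_2\in P$ and $k\in\N$;
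\item $\Tr(P)\subseteq P$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $s(X)\succeq0$ and $\sigma=\tau(X^2)^{1/2}$. Then $\spec X\subset\{-\sigma/2\}\cup[0,\infty)$, so
$$\tau(X^3)-\sigma^3=\tau\big((X+\tfrac\sigma2)(X-\sigma)^2\big)\ge0.$$

Let $R$ be the real closure of $\R(t)$, ordered so that $t>\R$. Put $w_j=\max\{j-4,0\}^2$ and
$$(\ell_0,\dots,\ell_4)=(1,0,1,-t^{-3},3),\qquad\ell_j=t^{w_j}\quad\text{for }j\ge5.$$
Define $\vp\colon\sT\to\R[t^2]\subset R$ by $\vp(\Tr(x^j))=t^j\ell_j$. Then $Z_\vp=\{-t/2\}\cup[0,\infty)\subset R$. Let
$$P=\{g\in\fT\colon g^\vp\ge0\text{ on }Z_\vp\}.$$
This preordering contains $s$ and satisfies (i). It does not contain $\Tr(x^3)$, since $\vp(\Tr(x^3))=-1$.

For (ii), let $g\in P$ with $g^\vp\ne0$. Write $G(z)=g^\vp(tz)=\sum_jc_jz^j$, so that $c_j\in t^j\R[t^2]$. Let $D=\max_j(\deg c_j+w_j)$, and let $\gamma_j\in\R$ be the coefficient of $t^{D-w_j}$ in $c_j$. Not all $\gamma_j$ are zero. The polynomial $\vp(\Tr(g))=\sum_jc_j\ell_j$ has degree at most $D$, and its coefficient at $t^D$ is
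\begin{equation}\label{e:lead}
(\gamma_0+\gamma_2+3\gamma_4)+\sum_{j\ge5}\gamma_j.
\end{equation}
It suffices to show that this number is positive.

Let $j\ge5$ and $\lambda=2(j-4)$. The function $k\mapsto\lambda k-w_k$ attains its maximum only at $k=j$. Hence $G(t^\lambda)$ equals $\gamma_jt^{D-w_j+\lambda j}$ plus terms of lower degree. Since $G(t^\lambda)\ge0$, we get $\gamma_j\ge0$.

Next let $\gamma(z)=\sum_{j\le4}\gamma_jz^j$. For $z\in\R$, the value $G(z)$ equals $\gamma(z)t^D$ plus terms of lower degree. So $\gamma\ge0$ on $\{-\frac12\}\cup[0,\infty)$. Since $c_j\in t^j\R[t^2]$, the polynomial $\gamma$ is even or odd, according to the parity of $D$. If it is odd, then it vanishes at $0$ and $\pm\frac12$. The zero at $\frac12$ is multiple because $\gamma\ge0$ nearby, and by symmetry so is the zero at $-\frac12$. As $\deg\gamma\le4$, this forces $\gamma=0$. In either case $\gamma\ge0$ on $\R$.

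Finally, $\gamma_0+\gamma_2+3\gamma_4$ is the integral of $\gamma$ against the standard Gaussian measure, so it is positive unless $\gamma=0$. If $\gamma=0$, then $\gamma_j>0$ for some $j\ge5$. Thus \eqref{e:lead} is positive.
\end{proof}

It is also essential that the $a_j$ may depend on traces. The following example borrows the infinitesimal rescaling used by Scheiderer in \cite{Sch2}.

\begin{exa}\label{ex:scale}
Let $n=3$, $S=\emptyset$ and $f=\Tr(M)$, where $M=x_1^4x_2^2+x_1^2x_2^4+x_3^6-3x_1^2x_2^2x_3^2$ is the Motzkin form. Then $f$ is nonnegative on all operator tuples. We claim that \eqref{e:ks} has no solution in $Q(\hS)$ if all $a_j$ are nonzero constants.

The cone $\Sigma\R[x]^2$ is closed in the finest locally convex topology \cite{BCJ}, and does not contain $M$. Take a separating functional, add a small multiple of the Gaussian integral, and normalize. This gives $\ell\colon\R[x]\to\R$ with $\ell(1)=1$, $\ell(M)<0$, and $\ell(p^2)>0$ for $p\ne0$. Extend $\ell$ coefficientwise to a map $\R[x][[\ve]]\to\R[[\ve]]$. With $\ve$ a positive infinitesimal, the extension is nonnegative on squares.

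Evaluate trace polynomials at $\ve x$, reading $\Tr$ as $\ell$. Each $a_j^2+g_j^2$ becomes a power series in $\ve$ whose constant term is a positive real number, so it is a unit of $\R[x][[\ve]]$. Hence the evaluation extends to $\hT$, still reading $\Tr$ as $\ell$, and annihilates $\hS$. Setting $x=0$ afterwards gives a homomorphism $\hT\to\R[[\ve]]$ that is nonnegative on $Q(\hS)$. It sends $f$ to $\ve^6\ell(M)<0$, which rules out \eqref{e:ks}.
\end{exa}

\begin{thebibliography}{KMVW}

\bibitem[BT]{BT}
C. Bayer, J. Teichmann, \emph{The proof of Tchakaloff's theorem}, Proc. Amer. Math. Soc. 134 (2006).

\bibitem[BCJ]{BCJ}
C. Berg, J. P. R. Christensen, C. U. Jensen, \emph{A remark on the multidimensional moment problem}, Math. Ann. 243 (1979).

\bibitem[BRSVY]{BRSVY}
G. Blekherman, F. Rinc\'on, R. Sinn, C. Vinzant, J. Yu, \emph{Moments, sums of squares, and tropicalization}, preprint, 2022.

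\bibitem[BCR]{BCR}
J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.

\bibitem[CF]{CF}
R. E. Curto, L. A. Fialkow, \emph{An analogue of the Riesz--Haviland theorem for the truncated moment problem}, J. Funct. Anal. 255 (2008).

\bibitem[DS1]{DS1}
S. Debus, R. Schabert, \emph{Any-dimensional Positivstellens\"atze for symmetric functions}, arXiv:2606.27551.

\bibitem[DS2]{DS2}
S. Debus, R. Schabert, \emph{Hilbert's 17th problem for symmetric functions: undecidability and a counterexample}, arXiv:2611.16690.

\bibitem[KMV]{KMV}
I. Klep, V. Magron, J. Vol\v{c}i\v{c}, \emph{Sums of squares certificates for polynomial moment inequalities}, arXiv:2306.05761.

\bibitem[KMVW]{KMVW}
I. Klep, V. Magron, J. Vol\v{c}i\v{c}, J. Wang, \emph{State polynomials: positivity, optimization and nonlinear Bell inequalities}, arXiv:2301.12513.

\bibitem[KPV]{KPV}
I. Klep, J. E. Pascoe, J. Vol\v{c}i\v{c}, \emph{Positive univariate trace polynomials}, arXiv:2009.10081.

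\bibitem[KSV]{KSV}
I. Klep, C. Scheiderer, J. Vol\v{c}i\v{c}, \emph{Globally trace-positive noncommutative polynomials and the unbounded tracial moment problem}, arXiv:2205.05959.

\bibitem[MSZ]{MSZ}
A. Mehta, W. Slofstra, Y. Zhao, \emph{Positivity is undecidable in tensor products of free algebras}, arXiv:2312.05617.

\bibitem[OAI]{OAI}
OpenAI, \emph{Hilbert's tenth problem over the rational numbers}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[PV]{PV}
M. Putinar, F.-H. Vasilescu, \emph{Solving moment problems by dimensional extension}, Ann. of Math. 149 (1999).

\bibitem[Sch1]{Sch1}
C. Scheiderer, \emph{Weighted sums of squares in local rings and their completions, I}, Math. Z. 266 (2010).

\bibitem[Sch2]{Sch2}
C. Scheiderer, \emph{Spectrahedral shadows}, SIAM J. Appl. Algebra Geom. 2 (2018).

\end{thebibliography}

\end{document}
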